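\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\hE}{\hat{\mathbf{E}}}
\newcommand{\hB}{\hat{\mathbf{B}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Nonlinear evolution of TDiff invariant gauge fields in cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Abelian gauge fields that couple to gravity through a volume element $f(g)\,d^4x$, and are therefore invariant only under transverse diffeomorphisms (TDiff). For $f=g^\alpha$, a homogeneous magnetic test field is known to dilute as $\rho\propto a^{-2/\alpha}$. We prove that, for $1/2<\alpha<1$, this law governs the late-time behaviour of the full Einstein--gauge field system with a positive cosmological constant, with no symmetry assumption. The result holds for super-Hubble initial data whose energy density, shear and field variations may be large, and it extends to a class of functions $f$ that are not power laws. The range of $\alpha$ is optimal. For $0<\alpha<1/2$ an arbitrarily small electric field leads to a singularity in finite time, and for $\alpha<0$ or $\alpha\geq1$ hyperbolicity is lost. By duality, the electric law $\rho\propto a^{-2/(1-\alpha)}$ is stable exactly for $0<\alpha<1/2$. We also find that one polarization leaves the light cone on these backgrounds, that a classical field with $\E^2=\B^2$ at a single event is never amplified, and that a test field of zero mean cannot remain in the stable regime on scales well inside the Hubble radius.
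\end{abstract}

\maketitle

\section{Introduction}

Invariance under diffeomorphisms (Diff) fixes the volume element through which matter couples to gravity in General Relativity. For the Maxwell field this coupling is conformally invariant, so that its energy density in a Robertson-Walker (RW) universe falls as $a^{-4}$ on every scale. This is the basic obstacle to a primordial origin of cosmic magnetic fields \cite{Turner}, and it limits the role that gauge fields can play in the dark sector.

More general volume elements become available when the symmetry is reduced to transverse diffeomorphisms (TDiff), as in unimodular gravity and its extensions \cite{Alvarez,Carballo}. In the matter sector, most of the work has dealt with scalar fields. Their cosmology was studied in \cite{Maroto}, the constraint imposed by stress-energy conservation was integrated on arbitrary backgrounds in \cite{Restoration}, and linear perturbation theory was developed in \cite{Perturbations}. It was shown in \cite{Knonizing} that canonical TDiff theories are dynamically equivalent to non-canonical Diff theories, including classes of nonlinear electrodynamics.

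The cosmology of TDiff gauge fields was initiated by Maroto and Miravet \cite{MM}. For a volume function $f(g)=g^\alpha$ they found that homogeneous magnetic and electric fields scale as
\begin{equation}\label{laws}
\rho_B\propto a^{-2/\alpha},\qquad \rho_E\propto a^{-2/(1-\alpha)},
\end{equation}
and they later built a magnetogenesis scenario on the first of these laws \cite{MM2}. Similar scalings had been used in power-law electrodynamics \cite{Kunze,Campanelli}. However, Eq.~\eqref{laws} was obtained on a RW metric, which does not solve Einstein's equations in the presence of an anisotropic stress, and the conservation constraint was solved only for homogeneous fields. To our knowledge, it has remained open whether Eq.~\eqref{laws} holds for an open set of solutions of the theory.

The available stability theorems do not answer this question. Wald's no-hair theorem \cite{Wald} assumes homogeneity. Without symmetry, future stability with a positive cosmological constant is known for Maxwell and Yang-Mills fields \cite{Friedrich,Svedberg,Liu}, scalar fields \cite{Ringstrom} and fluids \cite{Rodnianski}, among others. Minkowski spacetime is stable for nonlinear electrodynamics with a Maxwell limit \cite{Speck}. The models behind Eq.~\eqref{laws} have no such limit: their equations are singular at zero field and remain fully nonlinear however much the field is diluted.

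In this work we prove that, for $1/2<\alpha<1$, the magnetic law holds for inhomogeneous and self-gravitating fields. The only small parameter is the ratio of the Hubble radius to the length over which the initial data vary. Thus the long-wavelength approximation \cite{Salopek} is justified for all future times, and the data need not be close to de Sitter spacetime or to any homogeneous solution. We also show that the law is unstable for every other Diff-breaking exponent. The proof combines Wald's argument, applied along each worldline, with the frame equations of Fournodavlos and Smulevici \cite{FS} and with a symmetric form of the gauge field equations that stays regular as the field decays.

We begin in Sec.~\ref{sec:dyn} with the field equations and their first integral. Section~\ref{sec:go} deals with wave propagation and hyperbolicity. In Sec.~\ref{sec:cosmo} we obtain exact homogeneous solutions, prove the main result and determine its range of validity. Section~\ref{sec:disc} contains our conclusions, and the local Cauchy problem is treated in the Appendix. The signature is $(+,-,-,-)$, and we choose units in which the speed of light is one, $8\pi G=1$ and $\Lambda=3$, so that the de Sitter Hubble rate is also one.

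\section{General dynamics}\label{sec:dyn}

Our starting point is the action of \cite{MM} with a cosmological constant,
\begin{equation}
S=-\frac12\int d^4x\sqrt g\,(R+2\Lambda)-\frac14\int d^4x\,f(g)F_{\mu\nu}F^{\mu\nu},
\end{equation}
where $g=|\det g_{\mu\nu}|$, the function $f$ is smooth and positive, and $dF=0$. We define
\begin{equation}
f_n=\Big(\frac{d}{d\log g}\Big)^n\log f,\qquad \chi=\frac{f}{\sqrt g},\qquad X=\frac12F_{\mu\nu}F^{\mu\nu}=\B^2-\E^2,
\end{equation}
with $\E$ and $\B$ measured in an orthonormal frame. The field equations are
\begin{equation}\label{eom}
\nabla_\mu(\chi F^{\mu\nu})=0,\qquad G_{\mu\nu}=\Lambda g_{\mu\nu}+T_{\mu\nu},\qquad
T^\mu{}_\nu=\chi\left(f_1X\delta^\mu_\nu-F^{\mu\lambda}F_{\nu\lambda}\right),
\end{equation}
and the energy density is $\rho=\chi[f_1\B^2+(1-f_1)\E^2]$.

The Bianchi identity $dF=0$ gives $F^{\mu\lambda}\nabla_\mu F_{\nu\lambda}=\frac12\partial_\nu X$. Using also the gauge field equation and $d\log\chi=(f_1-\frac12)\,d\log g$, we find
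\begin{equation}\label{div}
\nabla_\mu T^\mu{}_\nu=\partial_\nu(\chi f_1X)-\frac12\chi\,\partial_\nu X=\frac1{2\sqrt g}\,\partial_\nu\big[(2f_1-1)fX\big].
\end{equation}
On a connected spacetime, Einstein's equations therefore imply
\begin{equation}\label{first}
(2f_1-1)\,f\,X=C,\qquad T^\mu{}_\mu=2(2f_1-1)\chi X=\frac{2C}{\sqrt g},
\end{equation}
with $C$ constant. This is the vector counterpart of the first integral in \cite{Restoration}. If $C\neq0$ and $f_1(2f_1-1)+2f_2\neq0$, it determines $g$ locally as a function of $X$, and we obtain a nonlinear electrodynamics, in agreement with \cite{Knonizing}. Differentiating Eq.~\eqref{first} gives
\begin{equation}\label{sigma}
\frac{d\log X}{d\log g}=-\frac{2f_1-1}{\sigma},\qquad \frac{d\log\chi}{d\log X}=-\frac\sigma2,\qquad
\sigma\equiv\frac{(2f_1-1)^2}{f_1(2f_1-1)+2f_2}.
\end{equation}
For $f=g^\alpha$ we have $\sigma=2-1/\alpha$.

From now on we regard $g$ as a scalar, which equals the metric determinant in the original coordinates. Equations \eqref{eom} and \eqref{first} can then be solved in any coordinates. To recover the original ones from a solution with $ds^2=dt^2-h_{ij}dx^idx^j$, it suffices to set
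\begin{equation}\label{tau}
\tau(t,\mathbf x)=\int_0^t\sqrt{\frac{\det h}{g}}\;dt',
\end{equation}
since the absolute value of the metric determinant in the coordinates $(\tau,\mathbf x)$ is then $g$.

Two consequences will be useful. First, we can write $T_{\mu\nu}=\chi T^{\rm M}_{\mu\nu}+Cg_{\mu\nu}/(2\sqrt g)$, where $T^{\rm M}_{\mu\nu}$ is the Maxwell tensor. The transformation
\begin{equation}\label{dual}
F\to\chi\,{*F},\qquad f\to g/f
\end{equation}
sends $\chi\to1/\chi$, $f_1\to1-f_1$ and $X\to-\chi^2X$. It exchanges the gauge field equation with the Bianchi identity and preserves $C$ and $T_{\mu\nu}$. Hence it maps magnetic solutions with exponent $\alpha$ to electric solutions with exponent $1-\alpha$ and the same metric.

Second, if $\E^2=\B^2$ at a single event, then $C=0$ and $T_{\mu\nu}$ is traceless everywhere. On a flat RW geometry with periodic boundary conditions, conservation gives for the spatial averages
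\begin{equation}\label{avg}
\frac{d}{d\log a}\big(a^4\langle\rho\rangle\big)=a^4\langle T^\mu{}_\mu\rangle .
\end{equation}
Such a field thus has $\langle\rho\rangle\propto a^{-4}$ exactly, for any $f$ and any wavelength. The laws \eqref{laws} require $C\neq0$, which we assume in the following.

\section{Geometric optics approximation}\label{sec:go}

Consider a short wave $\delta F_{\mu\nu}=k_\mu v_\nu-k_\nu v_\mu$ on a background with $C\neq0$, where we omit the phase factor. Einstein's equations contain no derivatives of $F$, so in harmonic coordinates the induced metric perturbation is of second order in the wavelength and can be dropped. The scalar $g$, on the other hand, is forced by Eq.~\eqref{first} to oscillate with the wave. With $p^\nu=k_\mu F^{\mu\nu}$ we have $\delta X=2p\cdot v$ and $\delta\log\chi=-\sigma\,p\cdot v/X$. At leading order,
\begin{equation}
k^2v^\nu-(k\cdot v)k^\nu-\frac\sigma X(p\cdot v)\,p^\nu=0 .
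\end{equation}
One polarization has $k^2=k\cdot v=p\cdot v=0$. The other has $v\propto p$ and $Xk^2=\sigma p^2$. This is the usual birefringence of nonlinear electrodynamics \cite{Boillat,Schellstede}. In a frame where $\E$ and $\B$ are parallel, $p^2=-\E^2(\omega^2-k_\parallel^2)-\B^2k_\perp^2$, and the second polarization obeys
\begin{equation}\label{speed}
\omega^2=k_\parallel^2+c_\perp^2k_\perp^2,\qquad c_\perp^2=\frac{(1-\sigma)\B^2-\E^2}{\B^2-(1-\sigma)\E^2}.
\end{equation}
Since $\sigma\neq0$, we never have $c_\perp^2=1$. For a power law and a purely magnetic background, $c_\perp^2=(1-\alpha)/\alpha$, however weak the field is.

We see that propagation along null geodesics, which was derived in \cite{MM} for slowly varying $g$, holds for only one polarization on these backgrounds. If $c_\perp^2<0$, the dispersion relation has growing modes with arbitrarily large rates, and the equations are not hyperbolic. If instead
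\begin{equation}\label{domain}
0<\sigma<1,\qquad \E^2<(1-\sigma)\B^2
\end{equation}
in some frame, then $0<c_\perp^2<1$. Indeed, the last inequality reads $\sigma\B^2<X$, and $\B^2$ is smallest in the frame where the fields are parallel.

\section{TDiff gauge fields in an expanding universe}\label{sec:cosmo}

We take the spatial sections to be three-tori, $\mathbb T^3$.

\subsection{Homogeneous fields}\label{sec:hom}

Let us first include the backreaction of homogeneous fields directed along $z$. We use the transverse scale factor $a$ as the time coordinate,
\begin{equation}\label{bianchi}
ds^2=\frac{da^2}{P(a)}-a^2(dx^2+dy^2)-P(a)\,dz^2 .
\end{equation}
The gauge field equations give $B_z=q_m/a^2$ and $\chi E_z=q_e/a^2$, with $q_m$ and $q_e$ constant. Equation \eqref{first} becomes
\begin{equation}\label{mixed}
Ca^4=(2f_1-1)\Big(q_m^2f-q_e^2\frac gf\Big).
\end{equation}
This solves the conservation constraint with both fields present, for arbitrary $f$.\footnote{In \cite{MM} the mixed case was solved for power laws only. The expression given there has an additional factor of 2 in the electric term, which Eq.~\eqref{first} shows to be absent.} Moreover, $T^a{}_a=T^z{}_z=\rho$ and $G^a{}_a=G^z{}_z=a^{-2}\,d(aP)/da$, so that
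\begin{equation}\label{P}
\frac{d(aP)}{da}=a^2(3+\rho).
\end{equation}
The transverse Einstein equation follows from the contracted Bianchi identity and Eq.~\eqref{div}.

Equations \eqref{bianchi}--\eqref{P} are therefore exact solutions. For $f=g^\alpha$ and $q_e=0$ they give $g\propto a^{4/\alpha}$ and $\rho\propto a^{-2/\alpha}$, and they are cosmological counterparts of the power-Maxwell black holes \cite{Hassaine}. We will call these the homogeneous magnetic solutions.

\subsection{Inhomogeneous fields}\label{sec:inh}

We now drop all symmetries. We call $f$ \emph{admissible} if there are constants $\sigma_\pm$ such that, on $0<g<\infty$,
\begin{equation}\label{adm}
\inf f_1>\tfrac12,\qquad f_1\leq1,\qquad 0<\sigma_-\leq\sigma\leq\sigma_+<1,
\end{equation}
and if $f_n=O((\log g)^{-2})$ as $g\to\infty$ for each $n\geq2$. The powers $g^\alpha$ with $1/2<\alpha<1$ are admissible. So are their finite sums with positive coefficients, for which $f_2\geq0$ and hence $\sigma\leq2-1/f_1$. For admissible $f$ and $C>0$, Eq.~\eqref{sigma} shows that $\log g\mapsto\log X$ is a decreasing diffeomorphism of the real line, with slope bounded away from zero and infinity.

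\subsubsection{Einstein's equations}

We work in Gaussian coordinates, $ds^2=dt^2-h_{ij}dx^idx^j$, with $x^i$ of period one, and in this subsection we write $a=e^t$. Let $e_I=e_I^i\partial_i$ be a spatial orthonormal frame, parallel transported along $\partial_t$. In this frame we denote by $K_{IJ}=\frac12\dot h(e_I,e_J)$ the expansion tensor, by $\theta$ its trace and by $\Sigma_{IJ}$ its traceless part. The spatial connection has coefficients $\gamma_{IJL}=h(\nabla_Ie_J,e_L)=-\gamma_{ILJ}$, and we set $\Gamma_J=\gamma_{LJL}$. The spatial Ricci tensor is $\mathcal R_{IJ}=e_L\gamma_{IJL}-e_I\Gamma_J$, plus terms quadratic in $\gamma$.

The standard $3+1$ equations (see Sec.~2 of \cite{FS} for their frame form) read
\begin{subequations}
\begin{align}
\dot e_I&=-K_{IJ}e_J,\label{ee}\\
\dot\gamma_{IJL}&=-K_{IM}\gamma_{MJL}+\nabla_JK_{LI}-\nabla_LK_{JI},\label{eg}\\
\dot K_{IJ}&=-\theta K_{IJ}-\mathcal R_{IJ}+3\delta_{IJ}+S_{IJ}+\tfrac12(\rho-S_{LL})\delta_{IJ},\label{eK}\\
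\dot\theta&=3-|K|^2-\tfrac12(\rho+S_{LL}),\label{ray}
\end{align}
\end{subequations}
where $S_{IJ}$ is the stress. The constraints are
\begin{equation}\label{constr}
\mathcal H\equiv\mathcal R+\theta^2-|K|^2-6-2\rho=0,\qquad
\mathcal M_J\equiv\nabla_LK_{LJ}-\nabla_J\theta+\chi(\E\times\B)_J=0 .
\end{equation}

Following \cite{FS}, we add $\frac12\delta_{IJ}\mathcal H$ to the right-hand side of Eq.~\eqref{eK}, and $\delta_{IL}\mathcal M_J-\delta_{IJ}\mathcal M_L$ to that of Eq.~\eqref{eg}. In terms of $\kappa_{IJ}=K_{IJ}-\delta_{IJ}$, its trace $\vartheta=\theta-3$ and $m_J=e_L\kappa_{LJ}-e_J\vartheta$, we obtain
\begin{subequations}\label{grav}
\begin{align}
\dot\kappa_{IJ}&\simeq-e_L\gamma_{(IJ)L}+e_{(I}\Gamma_{J)}-\delta_{IJ}e_L\Gamma_L-3\kappa_{IJ}+\vartheta\delta_{IJ},\label{gk}\\
\dot\gamma_{IJL}&\simeq e_J\kappa_{LI}-e_L\kappa_{JI}+\delta_{IL}m_J-\delta_{IJ}m_L-\gamma_{IJL},\\
\dot\vartheta&\simeq-2\vartheta .\label{gt}
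\end{align}
\end{subequations}
Here $\simeq$ omits undifferentiated terms with constant coefficients that are quadratic in $(\kappa,\gamma)$ or linear in the frame components of $T_{\mu\nu}$. Equation \eqref{gk} provides no damping for the trace, which is why we also keep Eq.~\eqref{ray}, in the form \eqref{gt}. Setting $V=(\kappa,\gamma/\sqrt2,\vartheta)$ and contracting, we get
\begin{equation}\label{flux}
V\cdot\dot V=e_L\big(\kappa_{LJ}\Gamma_J-\kappa_{IJ}\gamma_{IJL}-\vartheta\Gamma_L\big)-\big(3|\kappa|^2+\tfrac12|\gamma|^2+\vartheta^2\big)+V\cdot(\text{omitted terms}).
\end{equation}
The second bracket is at least $|V|^2$. We will only apply these identities to true solutions, so the propagation of the constraints by the modified system is not needed.

\subsubsection{Maxwell's equations}

With $\D=\chi\E$, the gauge field obeys $\nabla\cdot\B=\nabla\cdot\D=0$ and
\begin{equation}\label{max}
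\dot\B=(K-\theta)\B-\curl\E,\qquad \dot\D=(K-\theta)\D+\curl(\chi\B).
\end{equation}
The factor $\chi$ diverges as the field decays, but it can be divided out. For a constant $B_*\in(0,1]$, define
\begin{equation}
U=(\hE,\hB)=\frac{a^2}{B_*}(\E,\B),\qquad \hat X=\hB^2-\hE^2,\qquad s=\frac{\sigma}{\hat X}.
\end{equation}
Equation \eqref{sigma} then gives $d\log\chi=2\sigma\,dt+s(\hE\cdot d\hE-\hB\cdot d\hB)$, and Eq.~\eqref{max} becomes
\begin{align}
\partial_t\hB+\curl\hE&=(\kappa-\vartheta)\hB,\label{far}\\
\partial_t\hE+s\hE\,(\hE\cdot\partial_t\hE-\hB\cdot\partial_t\hB)-\curl\hB+\tfrac s2\nabla\hat X\times\hB&=-2\sigma\hE+(\kappa-\vartheta)\hE .\label{amp}
\end{align}
Let $Q_E=1+s\hE\hE^T$ and $Q_B=1-s\hB\hB^T$. We use Eq.~\eqref{far} to eliminate $\partial_t\hB$ from Eq.~\eqref{amp}, and we multiply Eq.~\eqref{far} by $Q_B$. The result is
\begin{equation}\label{sym}
A^0\dot U+A^Ie_I(U)=-2\sigma(\hE,0)+\Phi V,
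\end{equation}
where the matrix $\Phi(t,U)$ collects the terms in $\kappa$, $\vartheta$ and $\gamma$, and
\begin{equation}\label{matrices}
A^0=\begin{pmatrix}Q_E&0\\0&Q_B\end{pmatrix},\qquad
n_IA^I=\begin{pmatrix}s(\hE\mathbf w^T+\mathbf w\hE^T)&-[\mathbf n]Q_B\\ Q_B[\mathbf n]&0\end{pmatrix}.
\end{equation}
Here $\mathbf w=\hB\times\mathbf n$, and $[\mathbf n]$ is the antisymmetric matrix $\mathbf n\times$. Both matrices in Eq.~\eqref{matrices} are symmetric, and $A^0$ is positive definite exactly in the domain \eqref{domain}. Apart from their explicit dependence on $U$, the coefficients involve only $\sigma$.

\subsubsection{Super-Hubble regime}

Let $\|\cdot\|$ be the $H^3(\mathbb T^3)$ norm of the components, computed with coordinate derivatives. It controls the $C^1$ norm. We fix constants $M\geq1$, $\mu>0$ and $r_0\geq0$, subject only to
\begin{equation}\label{margin}
r_0\,e^{4\mu}<\sqrt{1-\sigma_+}.
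\end{equation}
We consider smooth data at $t=0$ that satisfy Eq.~\eqref{constr} and the two Gauss laws, together with
\begin{subequations}\label{data}
\begin{gather}
\|e_I^i\|+\|\gamma\|\leq M\epsilon,\qquad\|K\|\leq M,\qquad\|\E\|+\|\B\|\leq MB_*,\\
0<\theta\leq3\cosh\mu,\qquad|\B|\geq B_*/M,\qquad|\E|\leq r_0|\B|,\qquad 1/M\leq C\leq M,
\end{gather}
\end{subequations}
for some $B_*\in(0,1]$ and $\epsilon>0$. The first inequality says that a unit coordinate distance has a physical length at least of order $1/\epsilon$. Only $\epsilon$ will be taken small. In particular, if $\E=0$ initially, then $M$ and $\mu$ are arbitrary.

Such data are easy to construct with $\E=0$ and $K_{IJ}=H\delta_{IJ}$, where $H$ is constant. One family is $h_{ij}=\epsilon^{-2}\delta_{ij}$ and $\B=B_0(\cos\phi(z),\sin\phi(z),0)$, with $3H^2=3+\rho$ and any $B_0>0$. For a power law we can also start from an arbitrary nowhere vanishing solenoidal field $\mathbf b$ on the flat torus. We take $h_{ij}=\epsilon^{-2}\psi^4\delta_{ij}$, $H^2=1+\epsilon^2$ and $\B=B_*\psi^{-4}\mathbf b$, and choose $B_*$ so that $\rho=3\epsilon^2(|\mathbf b|/\psi^4)^{1/\alpha}$. The only constraint left is
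\begin{equation}
\tfrac43\,\partial_i\partial_i\psi=\psi^5\big[1-(|\mathbf b|/\psi^4)^{1/\alpha}\big].
\end{equation}
It does not contain $\epsilon$, and it has a smooth positive solution because $\min|\mathbf b|^{1/4}$ is a subsolution and $\max|\mathbf b|^{1/4}$ is a supersolution.

By the Appendix, the data \eqref{data} have a local solution. To extend it, we introduce
\begin{equation}
W=aV,\qquad \hat e_I^i=\frac a\epsilon\,e^i_I,\qquad N^2=1+\|\hat e\|^2+\|W\|^2+\|U\|^2 .
\end{equation}
We choose $r_1$ and $r_2$ with $r_0e^{4\mu}<r_1<r_2<\sqrt{1-\sigma_+}$. Initially $|\log|\hB||\leq L$, for a constant $L$ that depends only on $M$. Let $[0,t_*)$ be the largest interval on which the solution is smooth and satisfies
\begin{equation}\label{boot}
N\leq\bar N,\qquad r\equiv\frac{|\E|}{|\B|}\leq r_2,\qquad \big|\log|\hB|\big|\leq L+4\mu+2 ,
\end{equation}
where $\bar N$ will be fixed below. We are going to improve all three inequalities.

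Throughout, $c$ denotes positive constants that depend only on $f,M,\mu,r_0,r_1,r_2$, while $\bar c$ may also depend on $\bar N$. Neither depends on $t_*$, $\epsilon$ or $B_*$. We choose $\epsilon$ last, so that $\bar c\sqrt\epsilon$ is as small as required.

The last two conditions in Eq.~\eqref{boot} confine $U$ to a compact set on which $A^0\geq1/c$. Since $X=B_*^2a^{-4}\hat X$, on this set we have $\log g\geq t/c-c$. Every term in a derivative of $f_1$ or $\sigma$ with respect to $\log X$ contains a factor $f_n$ with $n\geq2$. Therefore, for each $j\geq1$,
\begin{equation}\label{slow}
|\partial_U^j\sigma|+|\partial_U^jf_1|+\big|(\partial_t\sigma)_U\big|+|\sigma-\sigma_0(t)|\leq c_j(1+t)^{-2},
\end{equation}
where $\sigma_0(t)$ is the value of $\sigma$ at $\hat X=1$. In particular, the $U$-derivatives of $A^0$, $(A^0)^{-1}$, $A^I$ and $\Phi$ are bounded uniformly in time. In addition, $d\log(\chi X)/d\log X=1-\sigma/2>1/2$, so that $\chi X\leq c\sqrt X\leq ca^{-2}$. The frame components $T$ of the stress-energy tensor are $\chi X$ times smooth functions of $U$ and $f_1$. Hence, for $j\geq0$,
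\begin{equation}\label{Tbound}
|\partial_U^jT|\leq c_j\,a^{-2}.
\end{equation}

\subsubsection{Pointwise estimates}

Equation \eqref{boot} gives $|\kappa|\leq\bar c/a$ and $|e_I(V)|\leq\bar c\epsilon/a^2$. From Eq.~\eqref{eg} we then get $|\partial_t(a\gamma)|\leq\bar c\,a^{-1}(|a\gamma|+\epsilon)$. Gronwall's inequality bounds $|a\gamma|$ by $\bar c\epsilon$, and consequently
\begin{equation}\label{grad}
|\gamma|\leq\frac{\bar c\epsilon}a,\qquad|\mathcal R|\leq\frac{\bar c\epsilon}{a^2},\qquad
|\curl\E|+\frac{|\curl(\chi\B)|}\chi\leq\frac{\bar c\epsilon}a|\B| .
\end{equation}

We can now apply Wald's argument \cite{Wald} along each worldline. We have $\rho\geq0$ and
\begin{equation}
\rho+S_{LL}=2\rho-T^\mu{}_\mu=2\chi\big[f_1\E^2+(1-f_1)\B^2\big]\geq0 .
\end{equation}
Equation \eqref{ray} thus gives $\dot\theta\leq3-\theta^2/3$, so that $\theta\leq3\coth(t+t_0)$, where $\coth t_0=\cosh\mu$. The Hamiltonian constraint reads
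\begin{equation}
\tfrac23(\theta^2-9)=2\rho+|\Sigma|^2-\mathcal R .
\end{equation}
For small $\epsilon$ it prevents $\theta$ from changing sign, and it bounds the shear. Let $\lambda\leq\sqrt{2/3}\,|\Sigma|$ be the largest absolute value of an eigenvalue of $\Sigma$. Then
\begin{equation}\label{wald}
-\frac{\bar c\epsilon}{a^2}\leq\vartheta\leq\frac3{\sinh(t+t_0)},\qquad
\lambda\leq\frac2{\sinh(t+t_0)}+\frac{\bar c\sqrt\epsilon}a,\qquad
\int_0^\infty\frac{dt}{\sinh(t+t_0)}=\mu .
\end{equation}

Turning to the gauge field, let $\Sigma_B=\Sigma(\B,\B)/\B^2$, and define $\Sigma_D$ in the same way. Equations \eqref{max} and \eqref{grad} give
\begin{equation}\label{logs}
\partial_t\log|\B|=-\tfrac23\theta+\Sigma_B+O(\bar c\epsilon/a),\qquad
r\,\partial_t\log|\D|=r\big(-\tfrac23\theta+\Sigma_D\big)+O(\bar c\epsilon/a),
\end{equation}
the second one wherever $r>0$. By the first equation, $|\partial_t\log|\hB||\leq\frac23|\vartheta|+\lambda+\bar c\epsilon/a$. The total variation of $\log|\hB|$ is then at most $4\mu+\bar c\sqrt\epsilon\leq4\mu+1$, which improves the third inequality in Eq.~\eqref{boot}.

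To control the electric field, we differentiate $r=|\D|/(\chi|\B|)$, using Eq.~\eqref{sigma} and $X=(1-r^2)\B^2$:
\begin{equation}
\Big(1+\frac{\sigma r^2}{1-r^2}\Big)\dot r=r\,\partial_t\log|\D|-(1-\sigma)\,r\,\partial_t\log|\B|
\leq(2\lambda-2\sigma)\,r+\frac{\bar c\epsilon}a .
\end{equation}
Since $r^2<1-\sigma$, the factor multiplying $\dot r$ lies between 1 and 2. Hence
\begin{equation}
\dot r\leq(2\lambda-\sigma_-)\,r+\bar c\epsilon/a .
\end{equation}
This holds for almost every $t$, because $r$ is locally Lipschitz and $\dot r=0$ almost everywhere on the set $r=0$. Integrating, and using $\sigma_-<1$ and Eq.~\eqref{wald}, we obtain
\begin{equation}\label{rdecay}
r\leq e^{4\mu+\bar c\sqrt\epsilon}(r_0+\bar c\epsilon)\,a^{-\sigma_-}\leq r_1a^{-\sigma_-},
\end{equation}
which improves the second inequality in Eq.~\eqref{boot}. Finally, Eqs.~\eqref{grad}, \eqref{wald}, \eqref{rdecay} and \eqref{sym} give
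\begin{equation}\label{sup}
|W|\leq c,\qquad|\hE|+|\dot U|\leq c\,a^{-\sigma_-}.
\end{equation}
Since $\partial_t\hat e=-\kappa\hat e$, we also have $|\hat e|\leq c$. These constants do not depend on $\bar N$, and this is what allows the data to be large.

\subsubsection{Energy estimates}

We will use the Moser inequalities \cite[Ch.~13]{Taylor}. For $|\beta|\leq m$ they read
\begin{subequations}\label{moser}
\begin{align}
\|uv\|_{H^m}&\leq c\,(\|u\|_\infty\|v\|_{H^m}+\|u\|_{H^m}\|v\|_\infty),\\
\|\varphi(u)\|_{H^m}&\leq c\,\|\varphi\|_{C^m}(1+\|u\|_{H^m}),\\
\|[\partial^\beta,u]\,\partial v\|_{L^2}&\leq c\,(\|\partial u\|_\infty\|v\|_{H^m}+\|u\|_{H^m}\|\partial v\|_\infty).
\end{align}
\end{subequations}
In the second one, the norm of $\varphi$ is taken on the range of $u$, and the constant depends on $\|u\|_\infty$.

For the gravitational variables, we apply $a\,\partial^\beta$ to Eq.~\eqref{grav} for $|\beta|\leq3$, contract with $\partial^\beta W$ and integrate. The algebra leading to Eq.~\eqref{flux} holds equally for $\partial^\beta W$. There are four kinds of terms.
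\begin{itemize}
\item The terms containing $e_L=\epsilon a^{-1}\hat e_L^i\partial_i$ are a total frame derivative plus commutators. After an integration by parts they contribute at most $\bar c\epsilon/a$.
\item The linear terms contribute at most $-\|W\|^2$. This absorbs the term $+\|W\|^2$ that arises from differentiating the weight $a$.
\item The quadratic terms contribute at most $ca^{-1}\|W\|_\infty\|W\|^2\leq cN^2/a$, by Eq.~\eqref{sup}.
\item The sources contribute at most $ca\|T\|\,\|W\|\leq cN^2/a$, by Eq.~\eqref{Tbound}.
\end{itemize}
The equation $\partial_t\hat e=-\kappa\hat e$ is estimated in the same way as the quadratic terms. Thus
\begin{equation}\label{Egrav}
\frac d{dt}\big(\|\hat e\|^2+\|W\|^2\big)\leq\frac{cN^2+\bar c\epsilon}a .
\end{equation}

For the gauge field, the damping term does not carry a decaying coefficient, so we must isolate a part with a definite sign. Since $Q_E^{-1}\hE=\hE/(1+s\hE^2)$, Eq.~\eqref{sym} can be written as
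\begin{equation}\label{solved}
\dot U+(A^0)^{-1}A^Ie_I(U)=\big(-2\sigma_0(t)\hE+\mathbf Z,\,0\big)+(A^0)^{-1}\Phi V,\qquad
\mathbf Z=2(\sigma_0-\sigma)\hE+\frac{2\sigma s\hE^2}{1+s\hE^2}\hE .
\end{equation}
Equations \eqref{slow}, \eqref{sup} and \eqref{moser} imply
\begin{equation}\label{errors}
\|\mathbf Z\|\leq c\big[(1+t)^{-2}+a^{-2\sigma_-}\big]N,\qquad
\|(A^0)^{-1}\Phi V\|\leq\frac{cN}a,\qquad
|\dot A^0|\leq c\big[(1+t)^{-2}+a^{-\sigma_-}\big].
\end{equation}
We apply $\partial^\beta$ to Eq.~\eqref{solved}, contract with $A^0\partial^\beta U$ and integrate. The matrices $A^I$ are symmetric, so the terms with $e_I$ again contribute at most $\bar c\epsilon/a$. The function $\sigma_0$ does not depend on position, so the damping term gives
\begin{equation}
-2\sigma_0\int d^3x\;\partial^\beta\hE\cdot Q_E\,\partial^\beta\hE\leq0 .
\end{equation}
All the remaining terms are covered by Eq.~\eqref{errors}. Adding Eq.~\eqref{Egrav}, we find that the energy
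\begin{equation}
\mathcal N=1+\|\hat e\|^2+\|W\|^2+\sum_{|\beta|\leq3}\int d^3x\;\partial^\beta U\cdot A^0\partial^\beta U,
\end{equation}
which lies between $N^2/c$ and $cN^2$, satisfies
\begin{equation}\label{final}
\dot{\mathcal N}\leq\frac{c\,\mathcal N}{(1+t)^2}+\frac{\bar c\epsilon}a,\qquad\mathcal N(0)\leq c .
\end{equation}
If $\bar c\epsilon\leq1$, Gronwall's inequality gives $N\leq N_1$, with $N_1$ independent of $\bar N$. We now fix $\bar N=2N_1$ and then take $\epsilon$ small enough. This improves the first inequality in Eq.~\eqref{boot}.

\subsubsection{Late-time behaviour}

The same computation can be done in $H^m$ for any $m>3$. The $C^1$ norms are already bounded, so Eq.~\eqref{moser} makes the resulting inequality linear in the $H^m$ energy, with a coefficient that is integrable in time. Hence all Sobolev norms of $(\hat e,W,U)$ are bounded on $[0,t_*)$. The frame does not degenerate, since $\partial_t\log|\det\hat e|=-\vartheta$ is integrable.

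Suppose that $t_*$ were finite. By the evolution equations, the fields would extend smoothly to $t=t_*$, where they would satisfy the constraints and the strict form of Eq.~\eqref{boot}. The local solution with these data, written in Gaussian coordinates, joins smoothly to the previous one, because the evolution equations determine all time derivatives at $t_*$. This contradicts the definition of $t_*$, so $t_*=\infty$.

The derivatives $\partial_t\hat e$ and $\partial_t\hB$ are $O(a^{-1})$, the second one by Eq.~\eqref{far}. Therefore $\hat e$ converges to a frame, and $\hB$ converges to a nowhere vanishing field $\hB_\infty(\mathbf x)$. Both limits are smooth, by the $H^m$ bounds. With Eq.~\eqref{rdecay} this gives
\begin{equation}\label{Xlim}
a^4X=B_*^2\hB_\infty^2\,[1+O(a^{-\nu})],\qquad\nu=\min(1,2\sigma_-).
\end{equation}
The behaviour of $g$ and of $\rho=\chi(f_1X+\E^2)$ then follows from Eq.~\eqref{first}. Finally, along a future directed causal geodesic with tangent $u^\mu$ we have $d\log u^0/dt=-K_{IJ}u^Iu^J/(u^0)^2\leq|\kappa|$. Thus $u^0$ is bounded, and the affine parameter diverges with $t$.

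We have proved our main result.

\medskip
\noindent\emph{Let $f$ be admissible, and let $M$, $\mu$ and $r_0$ satisfy Eq.~\eqref{margin}. There is $\epsilon_0>0$ such that all smooth solutions of the constraints obeying Eq.~\eqref{data} with $\epsilon\leq\epsilon_0$ evolve into smooth solutions of Eq.~\eqref{eom} on $[0,\infty)\times\mathbb T^3$, whose causal geodesics are future complete. The field remains in the causal domain \eqref{domain}. With $a=e^t$, there are a Riemannian metric $h^\infty_{ij}(\mathbf x)$ and a smooth positive function $C_B(\mathbf x)$ such that, uniformly in $\mathbf x$,}
\begin{gather}
a^{-2}h_{ij}=h^\infty_{ij}+O(a^{-1}),\qquad K_{IJ}=\delta_{IJ}+O(a^{-1}),\qquad \frac{|\E|}{|\B|}=O(a^{-\sigma_-}),\\
(2f_1-1)f=C_B(\mathbf x)\,a^4\,[1+O(a^{-\nu})].\label{magcond}
\end{gather}
\emph{In particular, for $f=g^\alpha$ with $1/2<\alpha<1$ there is a smooth function $\rho_\infty(\mathbf x)>0$ such that}
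\begin{equation}\label{main}
\rho=\rho_\infty(\mathbf x)\,a^{-2/\alpha}\,[1+O(a^{-\nu})].
\end{equation}

Equation \eqref{magcond} is the ``magnetic condition'' of \cite{MM}. It now appears as an attractor, with its integration constant promoted to a function of position. Equation \eqref{tau} turns each of these solutions into a solution in TDiff coordinates.

\subsection{Range of validity}

\subsubsection{Dependence on the exponent}

Let $f=g^\alpha$. We exclude the Diff case $\alpha=1/2$, and also $\alpha=0$, for which the magnetic law is not defined. Consider a homogeneous magnetic solution of Sec.~\ref{sec:hom}, starting from a slice $a=a_i$ with $P(a_i)>0$.

For $1/2<\alpha<1$, Eq.~\eqref{P} gives $P>0$, $P/a^2\to1$ and
\begin{equation}
K_{IJ}=\diag\Big(\frac{\sqrt P}a,\frac{\sqrt P}a,\frac{d\sqrt P}{da}\Big)\to\delta_{IJ}.
\end{equation}
Every sufficiently late slice therefore satisfies Eq.~\eqref{data} strictly, with $\epsilon=1/a$, $B_*=|\B|$ and fixed $M$, $\mu$ and $r_0>0$. We select one with $\epsilon<\epsilon_0$. By continuous dependence (see the Appendix), all data at $a_i$ that are close enough to the homogeneous ones, in a sufficiently high Sobolev norm, evolve to a slice on which Eq.~\eqref{data} holds. The solution is thus nonlinearly stable, on a torus of any size and against perturbations of all wavelengths, and the perturbed solutions obey Eq.~\eqref{main}.

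For $0<\alpha<1/2$, we perturb it by an arbitrarily small $q_e\neq0$, keeping $q_m$, $P(a_i)$ and $C<0$ fixed. Equation \eqref{mixed} reads
\begin{equation}
q_m^2\,g^\alpha-q_e^2\,g^{1-\alpha}=\frac{|C|}{1-2\alpha}\,a^4 .
\end{equation}
The solution starts on the branch where the left-hand side increases with $g$. This side now has a nondegenerate maximum, at $g^{1-2\alpha}=\alpha q_m^2/[(1-\alpha)q_e^2]$, which is reached at a finite value $a_*$. By Eq.~\eqref{P}, $P$ is bounded above and away from zero up to $a_*$, so this takes a finite proper time. As $a\to a_*$, $dg/da$ diverges like $(a_*-a)^{-1/2}$. The trace $2C/\sqrt g$ determines the Ricci scalar, so the invariant $\nabla_\mu R\nabla^\mu R$ diverges and the solution ends in a singularity.

For $\alpha<0$ or $\alpha>1$, Eq.~\eqref{speed} gives $c_\perp^2=(1-\alpha)/\alpha<0$ on the solution itself. For $\alpha=1$ it gives $c_\perp^2=-\E^2/\B^2$, which is negative for any $q_e\neq0$. In these cases hyperbolicity fails on the solution or arbitrarily close to it.

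In conclusion, \emph{among the Diff-breaking power laws, the homogeneous magnetic solutions, with $\rho\propto a^{-2/\alpha}$, have a neighbourhood of hyperbolic and future complete solutions with the same scaling if and only if $1/2<\alpha<1$. By the duality \eqref{dual}, the same holds for the electric solutions, with $\rho\propto a^{-2/(1-\alpha)}$, if and only if $0<\alpha<1/2$.}

\subsubsection{Sub-Hubble regime}

A restriction on the length scale of large inhomogeneities is needed even for a test field. Let $1/2<\alpha<1$, and consider a solution of the gauge field equations and Eq.~\eqref{first} on a prescribed expanding geometry $a^2(\eta)(d\eta^2-d\mathbf x^2)$, with comoving period $\ell$. We set $B_*=1$, and we assume that $\hB$ and $\hat{\mathbf D}=\chi\hE$ have zero mean. This is preserved by the equations
\begin{equation}
\hB'=-\curl\hE,\qquad\hat{\mathbf D}'=\curl(\chi\hB),
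\end{equation}
where a prime denotes $d/d\eta$ and the curl is now the flat one. Suppose that the field is smooth and stays in the domain \eqref{domain}, that is $\hat X>\sigma\hB^2$, for $\eta_1\leq\eta\leq\eta_2$.

Let $\mathbf A$ be the solenoidal potential of $\hB$ with zero mean, and let $J=\langle\mathbf A\cdot\hat{\mathbf D}\rangle$. The field $\mathbf A'+\hE$ is a gradient plus a constant, so it is orthogonal to $\hat{\mathbf D}$. Integrating by parts, we obtain the virial identity
\begin{equation}
J'=\langle\chi\hat X\rangle\equiv I .
\end{equation}
Now $\chi=\chi_0(\eta)\hat X^{q/2-1}$, with $q=1/\alpha>1$. Young's inequality gives $\|\mathbf A\|_q\leq c_A\ell\|\hB\|_q$ for the averaged $L^q$ norms, where $c_A$ is the $L^1$ norm of the Biot-Savart kernel of the unit torus. Using $|\hE|\leq|\hB|\leq(\hat X/\sigma)^{1/2}$ and H\"older's inequality, we find
\begin{equation}
|J|\leq\frac{\chi_0}{\sqrt\sigma}\|\mathbf A\|_q\,\|\hat X^{1/2}\|_q^{q-1}\leq\frac{c_A\ell}\sigma I .
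\end{equation}
The comoving energy $\mathcal E=a^4\langle\rho\rangle$ satisfies $\alpha I\leq\mathcal E\leq I/\sigma$. By Eqs.~\eqref{first} and \eqref{avg}, $d\mathcal E/d\log a=2(2\alpha-1)I$, which lies between $0$ and $2\mathcal E$. Therefore
\begin{equation}
\sigma\,\mathcal E_1\,(\eta_2-\eta_1)\leq J_2-J_1\leq\frac{2c_A\ell}{\sigma}(\mathcal E_1+\mathcal E_2),
\qquad\text{and so}\qquad
\eta_2-\eta_1\leq\frac{4c_A\ell}{\sigma^2}\Big(\frac{a_2}{a_1}\Big)^2 .
\end{equation}

In de Sitter spacetime the scale factor doubles in a conformal time $1/(2a_1)$. Hence, if the physical period is $a_1\ell<\sigma^2/(32c_A)$ in Hubble units, the field leaves the domain \eqref{domain} or ceases to be smooth before $a$ has doubled. By contrast, fields of zero mean are covered by our main result when their period is large enough. The helical data given above, with $\phi=2\pi z$, are an example.

\section{Discussion and Conclusions}\label{sec:disc}

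We have shown that the non-standard dilution of TDiff gauge fields, found in \cite{MM} for homogeneous test fields, holds for open sets of solutions of the complete theory. For admissible volume functions, magnetic data on super-Hubble scales evolve into future complete spacetimes that locally approach de Sitter, even if the initial energy density and shear are large. The electric field becomes negligible and the magnetic condition is attained along every worldline of the Gaussian foliation.

For power laws, at most one of the two scalings in Eq.~\eqref{laws} is stable. It exists only for $0<\alpha<1$ and it is the slower of the two,
\begin{equation}
\rho\propto a^{-2/\max(\alpha,\,1-\alpha)}=a^{-2(1+c_\perp^2)},
\end{equation}
where $c_\perp$ is the speed \eqref{speed} on the attractor. Any gain with respect to $a^{-4}$ is thus tied to a slow polarization, and the rate $a^{-2}$ cannot be reached in a stable way.

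These results have two implications for magnetogenesis. Once a field is in the regime \eqref{data}, its amplification is robust. However, the scenario of \cite{MM2} matches modes at horizon crossing with $\E^2=\B^2$. In the classical equations this selects $C=0$, for which there is no amplification, so a mechanism that produces $C\neq0$ is needed. Moreover, for $0.8\leq\alpha<1$, which is the range favoured there, small waves of one polarization cross the background field at no more than half the speed of light. The stable models therefore appear better suited to a dark gauge field than to the visible photon.

Our analysis is classical, and it assumes a positive cosmological constant and no charged matter. It remains to be seen what happens in a conducting plasma or during decelerated expansion, and whether the renormalized value of $\langle F_{\mu\nu}F^{\mu\nu}\rangle$ can supply a nonzero $C$.

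\appendix

\section{Local Cauchy problem}

We use the standard theorem on quasilinear symmetric hyperbolic systems with smooth coefficients \cite{Kato}, \cite[Ch.~16]{Taylor}. Smooth data on $\mathbb T^3$, with values in the region where the matrix multiplying the time derivative is positive definite, have a unique smooth solution for a short time. If a smooth solution stays in that region on a compact time interval, then data close to its own in $H^m$, $m\geq3$, give solutions that exist and remain close to it on the same interval.

Let $f$ be admissible, and take data that satisfy the constraints and Eq.~\eqref{domain}. We define $g$ as a function of $X$ by Eq.~\eqref{first}. In harmonic coordinates, the reduced Einstein equations are a symmetric hyperbolic system for $g_{\mu\nu}$ and its first derivatives \cite{Fischer}, with a source that contains no derivatives of $F$. Let $n$ be the unit normal to the time slices. We evolve the gauge field with
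\begin{equation}\label{normal}
\iota_n\,dF=0,\qquad\iota_n\,d(\chi\,{*F})=0 .
\end{equation}
In the spatial frame obtained from $\partial_i$ by the Gram-Schmidt procedure, the manipulations that led to Eq.~\eqref{sym} give the principal part $A^0n(U)+A^Ie_I(U)$, with the matrices \eqref{matrices}. The other terms contain at most first derivatives of the metric. The coupled system is therefore symmetric hyperbolic, and it has a local solution.

Let $\Omega$ be either $dF$ or $d(\chi\,{*F})$. It is closed and satisfies $\iota_n\Omega=0$, so its Lie derivative along $n$ vanishes. It is zero initially by the Gauss laws, and hence it is zero everywhere. Equation \eqref{div} then gives $\nabla_\mu T^\mu{}_\nu=0$. By the usual argument \cite{Choquet}, the contracted Bianchi identity gives a linear homogeneous wave equation for the harmonic gauge conditions, whose initial data vanish by the choice of initial gauge and by the constraints \eqref{constr}. The full equations \eqref{eom} thus hold. Since the initial slice is compact, Gaussian coordinates exist on a time interval around it.

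Finally, the metric \eqref{bianchi} is brought to harmonic gauge by a change of the time coordinate alone. The continuous dependence statement therefore applies to it on any compact interval of $a$.

\begin{thebibliography}{99}
\bibitem{Turner} M.~S. Turner and L.~M. Widrow, Phys. Rev. D \textbf{37}, 2743 (1988).
\bibitem{Alvarez} E. Alvarez, D. Blas, J. Garriga and E. Verdaguer, Nucl. Phys. B \textbf{756}, 148 (2006).
\bibitem{Carballo} R. Carballo-Rubio, L.~J. Garay and G. Garc\'ia-Moreno, Class. Quant. Grav. \textbf{39}, 243001 (2022).
\bibitem{Maroto} A.~L. Maroto, JCAP \textbf{04}, 037 (2024), arXiv:2301.05713.
\bibitem{Restoration} D. Jaramillo-Garrido, A.~L. Maroto and P. Mart\'in-Moruno, \emph{Symmetry restoration for TDiff scalar fields}, arXiv:2402.17422.
\bibitem{Perturbations} A.~L. Maroto, P. Mart\'in-Moruno and D. Tessainer, \emph{Cosmological perturbations of TDiff fields}, arXiv:2605.18424.
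\bibitem{Knonizing} J. Beltr\'an Jim\'enez \emph{et al.}, \emph{$\mathcal K$-nonizing}, arXiv:2509.07715.
\bibitem{MM} A.~L. Maroto and A.~D. Miravet, Phys. Rev. D \textbf{109}, 103504 (2024), arXiv:2402.18368.
\bibitem{MM2} A.~L. Maroto and A.~D. Miravet, \emph{TDiff-fuelled cosmic magnetic fields}, arXiv:2407.04647.
\bibitem{Kunze} K.~E. Kunze, Phys. Rev. D \textbf{77}, 023530 (2008).
\bibitem{Campanelli} L. Campanelli, P. Cea, G.~L. Fogli and L. Tedesco, Phys. Rev. D \textbf{77}, 043001 (2008).
\bibitem{Wald} R.~M. Wald, Phys. Rev. D \textbf{28}, 2118 (1983).
\bibitem{Friedrich} H. Friedrich, J. Diff. Geom. \textbf{34}, 275 (1991).
\bibitem{Svedberg} C. Svedberg, Ann. Henri Poincar\'e \textbf{12}, 849 (2011).
\bibitem{Liu} C. Liu, T.~A. Oliynyk and J. Wang, arXiv:2202.05432.
\bibitem{Ringstrom} H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008).
\bibitem{Rodnianski} I. Rodnianski and J. Speck, J. Eur. Math. Soc. \textbf{15}, 2369 (2013).
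\bibitem{Speck} J. Speck, arXiv:1009.6038.
\bibitem{Salopek} D.~S. Salopek and J.~R. Bond, Phys. Rev. D \textbf{42}, 3936 (1990).
\bibitem{FS} G. Fournodavlos and J. Smulevici, \emph{The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary}, arXiv:2006.01498.
\bibitem{Boillat} G. Boillat, J. Math. Phys. \textbf{11}, 941 (1970).
\bibitem{Schellstede} G.~O. Schellstede, V. Perlick and C. L\"ammerzahl, Ann. Phys. (Berlin) \textbf{528}, 738 (2016).
\bibitem{Hassaine} M. Hassa\"ine and C. Mart\'inez, Class. Quant. Grav. \textbf{25}, 195023 (2008).
\bibitem{Taylor} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations} (Springer, New York, 1996).
\bibitem{Kato} T. Kato, Arch. Rational Mech. Anal. \textbf{58}, 181 (1975).
\bibitem{Fischer} A.~E. Fischer and J.~E. Marsden, Commun. Math. Phys. \textbf{28}, 1 (1972).
\bibitem{Choquet} Y. Four\`es-Bruhat, Acta Math. \textbf{88}, 141 (1952).
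\end{thebibliography}

\end{document}
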